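\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\lct}{\operatorname{lct}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{subs}[section]{}

\title[Quasi-ordinary thresholds by direct integration]{The log canonical threshold of a quasi-ordinary hypersurface by direct integration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The formula of Budur, Gonz\'alez P\'erez and Gonz\'alez Villa for the log canonical threshold of an irreducible quasi-ordinary hypersurface is derived from the triangle inequality and Fubini's theorem.
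\end{abstract}

\maketitle

\begin{subs}
Let $f\colon(\bC^{d+1},0)\to(\bC,0)$ be a non-zero holomorphic germ. Its {\it log canonical threshold} is
\[
\lct_0(f):=\sup\{c>0 \mid |f|^{-2c}\text{ is integrable near }0\}.
\]
This agrees with the definition by log resolutions, see \cite[\S 8]{Kollar}. It is unchanged by a change of coordinates or by multiplying $f$ by a unit. Integrating near a smooth point of the zero set shows that $\lct_0(f)\le1$.

For an irreducible quasi-ordinary polynomial, Budur, Gonz\'alez P\'erez and Gonz\'alez Villa \cite{BGG} expressed $\lct_0(f)$ through the first two characteristic exponents, extending Igusa's formula for plane branches \cite{Igusa}. Their proof uses the toric embedded resolution of \cite{GP}, the computation of the motivic zeta function in \cite{GPGV}, and the fact that the largest pole of that function is $-\lct_0(f)$. The candidate poles are then compared by a series of inductive inequalities. For surfaces, Cobo and Mourtada \cite{CM} later obtained the threshold from a description of the irreducible components of the jet schemes.

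This note gives a short proof of the theorem of \cite{BGG}, stated below as Theorem \ref{main}, which needs no resolution, zeta function or jet scheme. To bound the threshold from above, we integrate over one disc around a root of $f(x,\cdot)$. To bound it from below, we show that $|f(x,y)|$ is at least a constant times $(t\,|x_1\cdots x_d|)^a$, where $t$ is the distance from $y$ to the nearest root and $1/a$ is the predicted threshold. As in \cite{BGG}, the topological invariance of the threshold follows from the formula and the classification of Lipman and Gau.

The idea of estimating a polynomial through its nearest root and the distances between its roots is taken from Phong and Sturm \cite[\S 2]{PS}, who build on \cite{PSS}. Collins \cite{Collins} uses related estimates for thresholds in two variables. The two inequalities we need are weak forms of the cluster estimates of \cite{PS}, and we prove them directly.
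\end{subs}

\begin{subs}
Write $x=(x_1,\dots,x_d)$. A Weierstrass polynomial $f\in\bC\{x\}[y]$ is {\it quasi-ordinary} if its discriminant is a monomial in $x$ times a unit. By the Jung--Abhyankar theorem \cite{Abhyankar}, its roots then lie in $\bC\{x^{1/m}\}=\bC\{x_1^{1/m},\dots,x_d^{1/m}\}$ for some $m\ge1$.

From now on $f$ is irreducible and quasi-ordinary, and $\zeta=\sum c_\lambda x^\lambda$ is one of its roots. We order $\bQ^d$ coordinatewise. The {\it characteristic exponents} of $f$ are the unique vectors $\lambda_1\le\dots\le\lambda_g$ in $\bQ^d_{\ge0}$ with the following properties, see \cite[Proposition 1.3]{Gau}. Here $\lambda_0:=0$ and $M_k:=\bZ^d+\bZ\lambda_1+\dots+\bZ\lambda_k$.
\begin{enumerate}
\item[(i)] For $1\le k\le g$ one has $c_{\lambda_k}\ne0$ and $\lambda_k\notin M_{k-1}$.
\item[(ii)] If $c_\lambda\neq0$ and $k$ is the largest index with $\lambda_k\le\lambda$, then $\lambda\in M_k$.
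\end{enumerate}
Put $n_k:=[M_k:M_{k-1}]\ge2$ and $e_k:=[M_g:M_k]$, so that $e_{k-1}=n_ke_k$ and $e_g=1$. Let $\ell_k$ count the non-zero coordinates of $\lambda_k=(\lambda_{k,1},\dots,\lambda_{k,d})$. We number the variables so that
\begin{equation}\label{lex}
(\lambda_{1,1},\dots,\lambda_{g,1})\ge_{\rm lex}\dots\ge_{\rm lex}(\lambda_{1,d},\dots,\lambda_{g,d}).
\end{equation}
If $g=0$, then $f=y-\zeta$ is smooth and $\lct_0(f)=1$.

One calls $f$ {\it normalized} if (\ref{lex}) holds and it is not the case that $g\ge1$, $\ell_1=1$ and $\lambda_{1,1}<1$. The following result is used only for the last sentence of Theorem \ref{main}.

\begin{thm}[Lipman, Gau; see \cite{Lipman}, and \cite{Gau} with its appendix]\label{LG}
In suitable local coordinates, every irreducible quasi-ordinary hypersurface germ in $(\bC^{d+1},0)$ is defined by a normalized quasi-ordinary polynomial. The characteristic exponents of such a polynomial depend only on the embedded topological type of the germ.
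\end{thm}
\end{subs}

\begin{subs}
Assume that $g\ge1$. Following \cite{BGG}, set
\[
A_1:=\frac{1+\lambda_{1,1}}{e_0\lambda_{1,1}},\qquad
A_2:=\frac{n_1(1+\lambda_{2,1})}{e_1(n_1(1+\lambda_{2,1})-1)},\qquad
A_3:=\frac{1+\lambda_{2,\ell_1+1}}{e_1\lambda_{2,\ell_1+1}},
\]
where $A_2$ is defined if $g>1$, and $A_3$ if moreover $\ell_1<\ell_2$.

\begin{thm}[{\cite[Theorem 3.1]{BGG}}]\label{main}
For an irreducible quasi-ordinary polynomial $f\in\bC\{x\}[y]$ satisfying (\ref{lex}),
\[
\lct_0(f)=
\begin{cases}
\min\{1,A_1\} & \text{if }\lambda_{1,1}\ne\frac1{n_1}\text{ or }g=1,\\[2pt]
\min\{A_2,A_3\} & \text{if }\lambda_{1,1}=\frac1{n_1},\ g>1\text{ and }\ell_1<\ell_2,\\[2pt]
A_2 & \text{if }\lambda_{1,1}=\frac1{n_1},\ g>1\text{ and }\ell_1=\ell_2.
\end{cases}
\]
Moreover, $\lct_0(f)$ depends only on the embedded topological type of the germ $\{f=0\}$.
\end{thm}

\begin{cor}[{\cite[Corollary 3.2]{BGG}}]\label{cor}
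One has $\lct_0(f)=1$ exactly when $g=1$ and the non-zero coordinates of $\lambda_1$ either all equal $1/n_1$ or all lie in $\{1/2,1\}$.
\end{cor}
\end{subs}

\begin{subs} {\bf Notations.}
Let $D\subset\bC^d$ be a small polydisc centered at $0$, of radius less than $1$, and let $D^*$ be the set of $x\in D$ with $x_1\cdots x_d\ne0$. For $\alpha\in\bR^d$ put $|x|^\alpha:=\prod_i|x_i|^{\alpha_i}$. All integrals are taken with respect to Lebesgue measure. Polar coordinates give
\begin{equation}\label{mono}
\int_{D^*}|x|^{2\alpha}\,dx<\infty\quad\Longleftrightarrow\quad \alpha_i>-1\text{ for all }i.
\end{equation}
We write $u\lesssim v$ if $u\le Cv$ for a constant $C>0$ independent of $x$ and $y$, and $u\asymp v$ if $u\lesssim v\lesssim u$.

Put $r_k:=|x|^{\lambda_k}$, so that $r_1\ge\dots\ge r_g>0$ on $D^*$. For $1\le j\le g$ define
\[
\nu_j:=e_{j-1}\lambda_j+\sum_{k=1}^{j-1}(e_{k-1}-e_k)\lambda_k,
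\qquad
a_j:=\max_{1\le i\le d}\frac{\nu_{j,i}}{1+\lambda_{j,i}}.
\]
Only $j=1$ and $j=2$ will be needed for the theorem.
\end{subs}

\begin{subs}
This section contains the estimates. They rest on the classical description of the distances between the roots of $f$, see \cite{Lipman}, whose proof we include.

\begin{lem}\label{roots}
Let $D$ be small enough and $x\in D^*$. Then $f(x,\cdot)$ has $e_0$ roots, all simple. Given one of them, $z$, the others can be divided into sets $S_1,\dots,S_g$ such that
\[
\#S_k=e_{k-1}-e_k\qquad\text{and}\qquad |z-w|\asymp r_k\quad\text{for }w\in S_k.
\]
\end{lem}

\begin{proof}
As $f$ is irreducible, its roots are the Galois conjugates of $\zeta$, obtained by multiplying the $x_i^{1/m}$ by $m$-th roots of unity. The exponents of $\zeta$ lie in $M_g$, so these conjugates are the series $\zeta_\chi=\sum\chi(\lambda)c_\lambda x^\lambda$, where $\chi$ runs over the $e_0$ characters of $M_g/\bZ^d$.

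Fix $\chi$. Exactly $e_k$ characters agree with $\chi$ on $M_k$. Hence $e_{k-1}-e_k$ characters $\psi$ agree with it on $M_{k-1}$ but not on $M_k$. For such a $\psi$, the monomial $x^{\lambda_k}$ occurs in $\zeta_\chi-\zeta_\psi$ by (i). Every exponent occurring in this difference lies outside $M_{k-1}$, so it is $\ge\lambda_k$ by (ii). Thus $\zeta_\chi-\zeta_\psi$ is $x^{\lambda_k}$ times a unit of $\bC\{x^{1/m}\}$. Now evaluate at any choice of $m$-th roots of the $x_i$. For small $D$, the finitely many units are bounded and bounded away from zero.
\end{proof}

\begin{prop}\label{key}
Let $1\le j\le g$ and $a:=\max\{1,a_j\}$. If $e_j\le a\le e_{j-1}$, then $\lct_0(f)=1/a$.
\end{prop}

\begin{proof}
{\it Upper bound.} Let $c>0$, and suppose that $|f|^{-2c}$ is integrable on $D\times B$, where $B\subset\bC$ is a disc centered at $0$. The roots of $f(x,\cdot)$ and the radius $r_j$ tend to $0$ with $x$. So, after shrinking $D$, the disc $\{y : |y-z|\le r_j\}$ lies in $B$ for every $x\in D^*$ and every root $z$.

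On this disc, Lemma \ref{roots} and the triangle inequality give $|y-w|\lesssim r_k$ for $w\in S_k$ with $k<j$, and $|y-w|\lesssim r_j$ for the other $e_{j-1}$ roots $w$, including $z$. Multiplying, we get $|f(x,y)|\lesssim|x|^{\nu_j}$. The disc has area $\pi|x|^{2\lambda_j}$, hence
\[
\int_B|f(x,y)|^{-2c}\,dy\gtrsim|x|^{2(\lambda_j-c\nu_j)}.
\]
By Fubini's theorem and (\ref{mono}), $c\nu_{j,i}<1+\lambda_{j,i}$ for all $i$, that is, $c<1/a_j$. Since also $\lct_0(f)\le1$, we obtain $\lct_0(f)\le1/a$.

\smallskip
{\it Lower bound.} Given $x\in D^*$ and $y\in\bC$, let $z$ be a root of $f(x,\cdot)$ nearest to $y$, and put $t:=|y-z|$. Every root $w$ satisfies
\[
|y-w|\ge t\qquad\text{and}\qquad 2|y-w|\ge|y-w|+t\ge|z-w|.
\]
Apply the first inequality to the $e_j$ roots in $\{z\}\cup S_{j+1}\cup\dots\cup S_g$, the second to the roots in $S_1\cup\dots\cup S_{j-1}$, and both to the roots in $S_j$. This gives
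\[
|f(x,y)|\gtrsim t^{e_j}\,\max\{t,r_j\}^{e_{j-1}-e_j}\prod_{k=1}^{j-1}r_k^{e_{k-1}-e_k}.
\]
Because $e_j\le a\le e_{j-1}$, the middle factor is at least $t^{a-e_j}r_j^{e_{j-1}-a}$. Because $a\ge a_j$, every coordinate of $\nu_j-a\lambda_j$ is at most $a$. As $|x_i|<1$, it follows that
\[
|f(x,y)|\gtrsim t^a\,|x|^{\nu_j-a\lambda_j}\ge\bigl(t\,|x_1\cdots x_d|\bigr)^a.
\]
Take for $B$ the unit disc, and shrink $D$ so that all the roots lie in $B$. Let $0<c<1/a$. Since $t^{-2ca}\le\sum_w|y-w|^{-2ca}$, where $w$ runs over the roots, we have
\[
\int_{D^*\times B}|f|^{-2c}\,dx\,dy\lesssim
e_0\int_{|u|<2}|u|^{-2ca}\,du\,\int_{D^*}|x_1\cdots x_d|^{-2ca}\,dx.
\]
Both integrals on the right are finite because $ca<1$. Hence $\lct_0(f)\ge1/a$.
\end{proof}
\end{subs}

\begin{subs}
It remains to check that Proposition \ref{key} applies with $j=1$ or $j=2$.

\medskip\noindent
{\bf Proof of Theorem \ref{main}.}
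The vector $n_1\lambda_1$ is integral and non-zero, and by (\ref{lex}) its coordinates are non-increasing. So either $\lambda_{1,1}=1/n_1$ or $\lambda_{1,1}\ge2/n_1$.

\smallskip
{\it Case 1: $\lambda_{1,1}\ge2/n_1$ or $g=1$.} Since $\nu_1=e_0\lambda_1$,
\[
a_1=\frac{e_0\lambda_{1,1}}{1+\lambda_{1,1}}=\frac1{A_1}<e_0.
\]
If $g=1$, then $e_1=1$. If $\lambda_{1,1}\ge2/n_1$, then $a_1\ge 2e_0/(n_1+2)\ge e_0/n_1=e_1$. Either way $e_1\le\max\{1,a_1\}\le e_0$, and Proposition \ref{key} gives $\lct_0(f)=\min\{1,A_1\}$.

\smallskip
{\it Case 2: $\lambda_{1,1}=1/n_1$ and $g>1$.} Now $\lambda_{1,i}=1/n_1$ for $i\le\ell_1$ and $\lambda_{1,i}=0$ for $i>\ell_1$. Since $\nu_2=e_1(\lambda_2+(n_1-1)\lambda_1)$,
\[
\frac{\nu_{2,i}}{1+\lambda_{2,i}}=
\begin{cases}
e_1\Bigl(1-\dfrac1{n_1(1+\lambda_{2,i})}\Bigr)&\text{if }i\le\ell_1,\\[10pt]
e_1\Bigl(1-\dfrac1{1+\lambda_{2,i}}\Bigr)&\text{if }i>\ell_1.
\end{cases}
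\]
Both expressions are less than $e_1$ and increase with $\lambda_{2,i}$. By (\ref{lex}), $\lambda_{2,i}$ is non-increasing in $i$ on each of the two ranges. The maximum over the first range is therefore $1/A_2$, attained at $i=1$. If $\ell_1<\ell_2$, the maximum over the second range is $1/A_3$, attained at $i=\ell_1+1$. If $\ell_1=\ell_2$, the second range is empty or contributes only zeros. Thus $1/a_2$ is the value stated in the theorem. Finally, since $n_1,n_2\ge2$,
\[
e_1>a_2\ge\frac1{A_2}>\frac{e_1}2\ge e_2\ge1,
\]
and Proposition \ref{key} gives $\lct_0(f)=1/a_2$.

\smallskip
For the last assertion, use Theorem \ref{LG} to define the germ by a normalized polynomial $f'$ in suitable coordinates. Both $f$ and $f'$ are reduced equations of the germ, so $\lct_0(f)=\lct_0(f')$. This number is $1$ if $f'$ has no characteristic exponents, and is otherwise given in terms of them by the formula just proved. By Theorem \ref{LG}, these exponents depend only on the embedded topological type. \hfill$\Box$

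\medskip\noindent
{\bf Proof of Corollary \ref{cor}.}
If $g>1$, then $a_1\ge e_1>1$ in Case 1 and $a_2>1$ in Case 2, so $\lct_0(f)<1$. If $g=1$, write $\lambda_{1,1}=q/n_1$. The condition $A_1\ge1$ reads $q(n_1-1)\le n_1$, which means that $q=1$ or $q=n_1=2$. As $q$ is the largest coordinate of the integral vector $n_1\lambda_1$, this is the stated condition. \hfill$\Box$

\begin{rem}
In the notation of \cite{BGG}, put $P=p_i^{(1)}\cdots p_i^{(j)}$. The identity $\nu_j-\nu_{j-1}=e_{j-1}(\lambda_j-\lambda_{j-1})$ gives, by induction on $j$, that $b_i^{(j)}=P(1+\lambda_{j,i})$ and $B_i^{(j)}=P\nu_{j,i}$. So $-1/a_j$ is the largest of the candidate poles $-b_i^{(j)}/B_i^{(j)}$ with upper index $j$. The lower bound in Proposition \ref{key} is what removes the need to compare candidates with different upper indices.
\end{rem}
\end{subs}

\begin{subs}
To finish, we apply the method to plane branches and to the two numerical examples of \cite[\S 9]{BGG}.

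\begin{example}
Let $d=1$ and $\lambda_1>1$, so that $f$ defines a singular plane branch of multiplicity $e_0$. Case 1 applies and gives Igusa's formula $\lct_0(f)=\frac1{e_0}+\frac1{e_0\lambda_1}$.
\end{example}

\begin{example}
For $\lambda_1=(1/3,1/3)$ and $\lambda_2=(7/6,2/3)$ one finds $(e_0,e_1,e_2)=(6,2,1)$ and $\nu_2=(11/3,8/3)$. Then $a_2=\max\{22/13,8/5\}=22/13$ lies between $e_2$ and $e_1$, and the threshold is $13/22$.
\end{example}

\begin{example}
For $\lambda_1=(1/2,1/2,0)$ and $\lambda_2=(2/3,2/3,11/3)$ one finds $(e_0,e_1,e_2)=(6,3,1)$ and $\nu_2=(7/2,7/2,11)$. Then $a_2=\max\{21/10,33/14\}=33/14$ lies between $e_2$ and $e_1$, and the threshold is $14/33$. Here the maximum comes from the variable $x_3$, which does not occur in $x^{\lambda_1}$.
\end{example}
\end{subs}

\end{document}
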